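# A short proof of the consistency of two-step pseudo-likelihood estimation for non-hereditary Gibbs point processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we give a short proof of the consistency theorem of Dereudre and Lavancier [*Bernoulli* **15** (2009) 1368–1396] for Gibbs point processes whose hardcore parameter is estimated first and then inserted in the pseudo-likelihood. Heredity is not assumed. We observe that the points contributing to the contrast are selected by a family of events which increases with the hardcore parameter. One pointwise bound then controls both parameters at once, and the ergodic theorem gives uniform convergence of the contrast. We also show that the original statement needs identifiability on the boundary of the parameter set, a condition which is automatic for exponential families.

## 1. Introduction

Gibbs point processes are standard models for point patterns with interaction. Many of them contain a hardcore part, which forbids some configurations by giving them infinite energy. The interaction is hereditary when deleting a point from an allowed configuration always leaves an allowed one. Hard balls have this property, whereas tessellations constrained to have small cells do not.

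For hereditary interactions with a known hardcore, the consistency of the pseudo-likelihood estimator was established in [1, 8, 11]; a short proof for a two-parameter model is given in [3]. Dereudre and Lavancier [4] removed both restrictions. They estimate a hardcore parameter $\alpha$, insert the estimate in a pseudo-likelihood restricted to removable points, and optimize over a smooth parameter $\theta$. Their Theorem 2 states that the resulting pair is strongly consistent. The extension of the Takacs–Fiksel method in [2] refers to [4] for this two-step procedure, while [5] treats maximum likelihood by different tools. We know of no other proof of the theorem.

The argument in [4] first treats a known $\alpha$, through a modulus of continuity and a minimum contrast theorem from [7]. It then proves two limit statements on removable points, splits the plug-in error into four terms, and returns to the modulus of continuity.

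We replace these steps by one estimate. The local energy of a point $x$ can be computed in the set $\{x\}$. Consequently, the configurations for which it is defined and finite form an event $D_\alpha$ which increases to $D_{\alpha^*}$ as $\alpha$ increases to the true value $\alpha^*$. For all $\alpha\in[\beta,\alpha^*]$, the terms lost by underestimating $\alpha^*$ therefore lie in the single small event $D_{\alpha^*}\setminus D_\beta$. This gives the bound (12), in which the estimators do not appear. The consistency of the hardcore estimator reduces to a zero–one law.

Passing from such a bound to uniform convergence is the classical bracketing argument, and the last step is in the manner of Wald [16]; see [15, Chapters 5 and 19]. The Campbell equation (5) and the identity (11) are taken from [4], and we reprove them. The only results used without proof are Mecke's formula, the ergodic decomposition and the spatial ergodic theorem.

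The statement in [4] requires one correction. Identifiability is assumed there only inside an open parameter set, and the estimator may then drift to the boundary (Example 1). We prove that this is the only way in which consistency can fail. It cannot occur for a compact parameter set, nor for the models studied in [4]. Some other assumptions are used in [4] in a stronger form than the printed one. We state them as they are used and list the differences in Remark 1.

Section 2 fixes the notation and Section 3 computes the limits of spatial averages. Section 4 contains the theorem and its proof. The examples of Section 5 concern only the sharpness of the assumptions.

## 2. Definitions and notation

### 2.1. Configurations and reference measure

Let $\mathcal M$ be the space of locally finite subsets of $\mathbb R^d$, identified with counting measures and equipped with the usual $\sigma$-algebra. The letters $\Lambda,\Lambda'$ denote bounded Borel sets, $|\Lambda|$ is the volume of $\Lambda$, and $\gamma_\Lambda=\gamma\cap\Lambda$. We write $\tau_y$ for translation by $y$ and
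$$\gamma^x=\{y-x:\ y\in\gamma,\ y\neq x\}$$
for the configuration seen from $x$, with $x$ itself deleted.

The unit rate Poisson law $\pi_\Lambda$ on $\Lambda$ satisfies Mecke's formula [10, Theorem 4.1]: for measurable $F\ge0$,
$$\int\sum_{x\in\zeta}F(x,\zeta-\delta_x)\,\pi_\Lambda(d\zeta)=\int\!\!\int_\Lambda F(x,\zeta)\,dx\,\pi_\Lambda(d\zeta).\tag{1}$$

### 2.2. Interaction

A family of energies consists of measurable maps $H_\Lambda:\mathcal M\to\mathbb R\cup\{+\infty\}$ such that, for $\Lambda\subset\Lambda'$,
$$H_{\Lambda'}(\gamma)=H_\Lambda(\gamma)+\varphi_{\Lambda,\Lambda'}(\gamma_{\Lambda^c})\tag{2}$$
for some measurable $\varphi_{\Lambda,\Lambda'}$ with values in $\mathbb R\cup\{+\infty\}$. In particular, an infinite energy stays infinite when $\Lambda$ is enlarged.

Let $\mathcal M_\infty$ be the set of $\gamma$ for which every $H_\Lambda(\gamma)$ is finite. For such $\gamma$, all the terms $\varphi_{\Lambda,\Lambda'}(\gamma_{\Lambda^c})$ are finite, so
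$$\gamma\in\mathcal M_\infty,\quad \gamma'_{\Lambda^c}=\gamma_{\Lambda^c},\quad H_\Lambda(\gamma')<\infty\qquad\Longrightarrow\qquad\gamma'\in\mathcal M_\infty.\tag{3}$$

The *local energy* of $x\notin\gamma$ is defined when $H_\Lambda(\gamma)<\infty$ for some $\Lambda\ni x$, and then equals $h(x,\gamma)=H_\Lambda(\gamma+\delta_x)-H_\Lambda(\gamma)$. Applying (2) to $\{x\}\subset\Lambda$, we see that it is defined exactly when $H_{\{x\}}(\gamma)<\infty$, and that
$$h(x,\gamma)=H_{\{x\}}(\gamma+\delta_x)-H_{\{x\}}(\gamma).\tag{4}$$
We put $e^{-h}=0$ where $h$ is undefined. A point $x\in\gamma$ is *removable* if $h(x,\gamma-\delta_x)$ is defined.

### 2.3. Gibbs states

We assume that $Z_\Lambda(\gamma_{\Lambda^c})=\int e^{-H_\Lambda(\zeta+\gamma_{\Lambda^c})}\pi_\Lambda(d\zeta)$ lies in $(0,\infty)$ for $\gamma\in\mathcal M_\infty$. A probability measure $\mu$ carried by $\mathcal M_\infty$ is a *Gibbs measure* if, for each $\Lambda$, the conditional law of $\gamma_\Lambda$ given $\gamma_{\Lambda^c}$ has density $e^{-H_\Lambda(\,\cdot\,+\gamma_{\Lambda^c})}/Z_\Lambda(\gamma_{\Lambda^c})$ with respect to $\pi_\Lambda$. Expectation under $\mu$ is denoted by $E$.

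The observation windows satisfy the following condition throughout.

**H1.** The sets $\Lambda_n$ are compact, convex and increase to $\mathbb R^d$.

By convexity, every bounded set is contained in $\Lambda_n$ for large $n$. We use two classical facts.

**Ergodic decomposition** ([14]; see also [6, Chapter 14]). A stationary Gibbs measure is a mixture of stationary ergodic Gibbs measures for the same energies.

**Ergodic theorem** ([12]; see also [9, Chapter 10]). Let $\mu$ be stationary and ergodic. Let $\xi$ be a random measure on $\mathbb R^d$ which is a measurable function of $\gamma$, commutes with translations and has finite intensity $m$. Then $\xi(\Lambda_n)/|\Lambda_n|\to m$ almost surely.

## 3. Campbell equilibrium equation and spatial averages

The following equation is Proposition 2 of [4], which extends [13]. The proof is a condensed form of the one given there.

**Proposition 1.** *For a Gibbs measure $\mu$ and measurable $F\geq0$,*
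$$E\sum_{x\in\gamma}\mathbf 1_{\mathcal M_\infty}(\gamma-\delta_x)\,F(x,\gamma-\delta_x)=E\int_{\mathbb R^d}F(x,\gamma)\,e^{-h(x,\gamma)}\,dx.\tag{5}$$

**Proof.** By monotone convergence, we may suppose that $F(x,\cdot)=0$ for $x$ outside some $\Lambda$. Condition on $\gamma_{\Lambda^c}=\omega$ and let $p$ be the conditional density. For a configuration $\zeta$ in $\Lambda$ and $x\in\Lambda\setminus\zeta$,
$$\mathbf 1_{\mathcal M_\infty}(\zeta+\omega)\,p(\zeta+\delta_x)=e^{-h(x,\zeta+\omega)}\,p(\zeta).$$
This is the definition of $h$ if $\zeta+\omega\in\mathcal M_\infty$. Otherwise $H_\Lambda(\zeta+\omega)=\infty$ by (3), and both sides vanish. Apply (1) to the left-hand side of (5), insert this identity and integrate over $\omega$. $\square$

For a function $f$ on $\mathcal M$, set
$$A_nf=\frac1{|\Lambda_n|}\int_{\Lambda_n}f(\gamma^x)\,dx,\qquad B_nf=\frac1{|\Lambda_n|}\sum_{x\in\gamma\cap\Lambda_n}f(\gamma^x).$$

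**Corollary 1.** *Suppose that $h$ and $\mathcal M_\infty$ are translation invariant and that $\mu$ is a stationary ergodic Gibbs measure. If $f$ is measurable and vanishes outside $\mathcal M_\infty$, then almost surely*
$$A_nf\to E[f],\qquad B_nf\to E\big[f\,e^{-h(0,\cdot)}\big],$$
*each limit holding when the function in brackets is integrable.*

**Proof.** We may take $f\ge0$. Apply the ergodic theorem to $f(\gamma^x)\,dx$ and to $\sum_{x\in\gamma}f(\gamma^x)\delta_x$. The first measure has intensity $E[f]$. The second has intensity $E[fe^{-h(0,\cdot)}]$, by (5) with $F(x,\gamma)=\mathbf 1_{[0,1]^d}(x)f(\tau_{-x}\gamma)$. $\square$

## 4. Consistency of the pseudo-likelihood estimator

### 4.1. Assumptions and main result

The energies $H^{\alpha,\theta}_\Lambda$ now depend on $\alpha>0$ and $\theta\in\Theta$. The set $\Theta\subset\mathbb R^p$ is bounded and open, as in [4], or compact. The observed configuration has law $\mu\in\mathcal G^*$, where $\mathcal G^*$ is the set of stationary Gibbs measures for the true parameters $(\alpha^*,\theta^*)$.

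We keep the labels of [4]. Conditions involving $\mu$ are imposed for each $\mu\in\mathcal G^*$. The first four concern the hardcore.

**S1.** Whether $H_\Lambda^{\alpha,\theta}(\gamma)$ is finite does not depend on $\theta$.

We may thus write $\mathcal M^\alpha_\infty$ for the configurations of locally finite energy, and $\mathcal R^\alpha(\gamma)$ for the removable points of $\gamma$.

**S2.** If $H_\Lambda^{\alpha,\theta}(\gamma)$ is finite, it remains finite for all larger $\alpha$.

**S3.** For each $\alpha<\alpha^*$, there is $R>0$ with $\mu\big(H^{\alpha,\theta^*}_{B(0,R)}=\infty\big)>0$.

**S4.** If $H_\Lambda^{\alpha,\theta}(\gamma)$ is finite, it remains finite for some smaller $\alpha$.

Besides H1, we assume the following.

**H2.** The local energies $h^{\alpha,\theta}$, together with their domains, and the sets $\mathcal M_\infty^\alpha$ are translation invariant.

**H3.** There is $K\ge 0$ such that $h^{\alpha,\theta}(x,\gamma)\ge-K$ whenever $\alpha\le\alpha^*$, $\theta\in\Theta$, $\gamma\in\mathcal M_\infty^{\alpha^*}$ and this local energy is defined.

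**H4.** For each $\theta\in\Theta$, the function $h^{\alpha^*,\theta}(0,\cdot)\,e^{-h^{\alpha^*,\theta^*}(0,\cdot)}$ is $\mu$-integrable, where $\infty\, e^{-\infty}=0$.

**H5.** For each $\theta\in\Theta\setminus\{\theta^*\}$, we have $\mu\big(h^{\alpha^*,\theta}(0,\cdot)\ne h^{\alpha^*,\theta^*}(0,\cdot)\big)>0$.

**H6′.** There are $g\in L^1(\mu)$ and a function $\delta$, continuous and vanishing at $0$, with the following property for $\mu$-almost every $\gamma$. For all $\alpha\le\alpha^*$ and $\theta,\theta'\in\Theta$ such that $h^{\alpha,\theta}(0,\gamma)$ is defined and finite,
$$|h^{\alpha,\theta}(0,\gamma)-h^{\alpha^*,\theta'}(0,\gamma)|\le g(\gamma)\big[\delta(\alpha^*-\alpha)+\delta(|\theta-\theta'|)\big].$$

By S1 and H6′, the map $\theta\mapsto h^{\alpha^*,\theta}(0,\gamma)$ is almost surely either identically infinite or uniformly continuous. It therefore extends to $\overline\Theta$, and the condition in H5 makes sense at boundary points.

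The contrast function is
$$PLL_n(\alpha,\theta)=\frac1{|\Lambda_n|}\bigg[\int_{\Lambda_n}e^{-h^{\alpha,\theta}(x,\gamma)}\,dx+\sum_{x\in\mathcal R^\alpha(\gamma)\cap\Lambda_n}h^{\alpha,\theta}(x,\gamma-\delta_x)\bigg],\tag{6}$$
and the hardcore parameter is estimated by
$$\hat\alpha_n=\inf\{\alpha>0:\ H_{\Lambda_n}^{\alpha,\theta}(\gamma)<\infty\}.\tag{7}$$

At $\alpha=\hat\alpha_n$, some terms of (6) may be undefined or infinite, which is why [4, Remark 3] increases $\hat\alpha_n$ slightly. To cover both versions, we omit from (6) every $x$ whose local energy is undefined or infinite. This changes nothing when $\alpha>\hat\alpha_n$.

We then insert any measurable $\alpha_n\in[\hat\alpha_n,\alpha^*]$, for instance $\hat\alpha_n$ itself. We let $\hat\theta_n\in\Theta$ be any estimator satisfying
$$PLL_n(\alpha_n,\hat\theta_n)\le\inf_{\theta\in\Theta}PLL_n(\alpha_n,\theta)+o(1),\tag{8}$$
for instance an exact minimizer.

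**Theorem 1.** *Let $\mu\in\mathcal G^*$ and assume S1–S4, H1–H5 and H6′. Almost surely, $\hat\alpha_n\to\alpha^*$ and $(\hat\theta_n)$ has no accumulation point in $\Theta\setminus\{\theta^*\}$. If the condition in H5 also holds on $\overline\Theta\setminus\Theta$, then*
$$(\hat\alpha_n,\hat\theta_n)\longrightarrow(\alpha^*,\theta^*)\qquad\mu\text{-a.s.}$$

The boundary condition is empty when $\Theta$ is compact. It follows from H5 when $\Theta$ is open and the finite local energies are affine in $\theta$. Indeed, if it failed at some $\theta$, then H5 would fail at the points of the segment $(\theta^*,\theta]$ close to $\theta^*$. All three models of [4, Section 5] are of this affine type.

**Remark 1.** On the following points, we follow the proofs in [4] rather than the printed assumptions.

(a) The translation invariance of the hardcore is not listed in H2, but is used in Proposition 3 of [4].

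(b) H3 is printed for $\gamma\in\mathcal M_\infty^\alpha$. Lemma 4 of [4] applies it with $\alpha=\hat\alpha_n$ to the observed configuration, which is only known to lie in $\mathcal M_\infty^{\alpha^*}$.

(c) H5 is applied in [4] to the ergodic components of $\mu$.

(d) The null set in H6′ is treated as independent of the parameters.

(e) Lemma 4 of [4] uses that the inserted value does not exceed $\alpha^*$.

Examples 2–4 show that the theorem is false without (e), (c) or (b), respectively.

By the ergodic decomposition, it suffices to prove Theorem 1 for ergodic $\mu$. We assume ergodicity for the rest of this section.

### 4.2. Consistency of $\hat\alpha_n$

**Proposition 2.** *Almost surely, $\hat\alpha_n\le\alpha^*$ and $\hat\alpha_n\to\alpha^*$.*

**Proof.** The inequality holds because $\gamma\in\mathcal M_\infty^{\alpha^*}$. Fix a rational $\alpha\in(0,\alpha^*)$. The event $\mathcal M^\alpha_\infty$ is invariant by H2 and has probability less than one by S3, so it is null. Almost surely, $H^{\alpha,\theta}_\Lambda(\gamma)$ is therefore infinite for some $\Lambda$, and hence for $\Lambda=\Lambda_n$ with $n$ large. By S2, $\hat\alpha_n\ge\alpha$ for these $n$. $\square$

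### 4.3. Consistency of $(\hat\alpha_n,\hat\theta_n)$

For $\alpha\le\alpha^*$, let
$$D_\alpha=\big\{\gamma\in\mathcal M_\infty^{\alpha^*}:\ 0\notin\gamma,\ \ H^{\alpha,\theta}_{\{0\}}(\gamma)<\infty,\ \ H^{\alpha,\theta}_{\{0\}}(\gamma+\delta_0)<\infty\big\},\qquad D=D_{\alpha^*}.$$
By (4), this is the part of $\mathcal M_\infty^{\alpha^*}$ on which $h^{\alpha,\theta}(0,\cdot)$ is defined and finite. It does not depend on $\theta$, by S1. Assumptions S2 and S4, with $\Lambda=\{0\}$, give
$$D_\alpha\uparrow D\qquad\text{as }\alpha\uparrow\alpha^*.\tag{9}$$

Define $u_{\alpha,\theta}=h^{\alpha,\theta}(0,\cdot)$ and $v_{\alpha,\theta}=e^{-h^{\alpha,\theta}(0,\cdot)}$ on $D_\alpha$, and let both functions vanish elsewhere. We drop the index $\alpha$ when $\alpha=\alpha^*$.

Let $\gamma\in\mathcal M_\infty^{\alpha^*}$. By H2, a point $x$ is retained in (6) exactly when $h^{\alpha,\theta}(0,\gamma^x)$ is defined and finite. In that case $\gamma^x\in\mathcal M_\infty^{\alpha^*}$, by S2 and by (3) with $\Lambda=\{0\}$, since $\gamma^x$ agrees with $\tau_{-x}\gamma$ away from the origin. So $x$ is retained if and only if $\gamma^x\in D_\alpha$, and
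$$PLL_n(\alpha,\theta)=A_nv_{\alpha,\theta}+B_nu_{\alpha,\theta}.\tag{10}$$

By H3, H4 and Corollary 1, for each fixed $\theta$, $PLL_n(\alpha^*,\theta)$ converges almost surely to
$$L(\theta)=E[v_\theta+u_\theta v_{\theta^*}].$$
The following lemma, proved in Section 4.4, makes this convergence uniform.

**Lemma 1.** *Almost surely, for every sequence $\alpha_n\le\alpha^*$ tending to $\alpha^*$,*
$$\Delta_n:=\sup_{\theta\in\Theta}|PLL_n(\alpha_n,\theta)-L(\theta)|\longrightarrow0.$$

**Proof of Theorem 1.** The function $\phi(t)=e^{-t}-1+t$ is non-negative and vanishes only at $0$. By the definition of $L$,
$$L(\theta)-L(\theta^*)=E\big[v_{\theta^*}\,\phi(u_\theta-u_{\theta^*})\big].\tag{11}$$
Fix an observation for which Proposition 2 and Lemma 1 hold, so that $(\hat\theta_n)$ is a fixed sequence in $\Theta$. By (8),
$$0\le L(\hat\theta_n)-L(\theta^*)\le2\Delta_n+o(1)\longrightarrow0.$$

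Let $\theta\in\overline\Theta$ be the limit of a subsequence of $(\hat\theta_n)$. Along this subsequence, $u_{\hat\theta_n}\to u_\theta$ almost everywhere, by H6′. Fatou's lemma in (11) gives $E[v_{\theta^*}\phi(u_\theta-u_{\theta^*})]=0$.

Since $v_{\theta^*}>0$ on $D$, the local energies for $\theta$ and $\theta^*$ agree almost everywhere on $D$. Outside $D$, both are almost surely infinite. Hence either $\theta=\theta^*$, or $\theta$ is a point of $\overline\Theta\setminus\Theta$ at which the condition in H5 fails. As $\overline\Theta$ is compact, the theorem follows. $\square$

### 4.4. Proof of Lemma 1

We may take $g\ge0$, with $g=0$ outside $D$ and $g=+\infty$ on the part of $D$ where H6′ fails. Then $g$ is still integrable.

Fix $\varepsilon>0$. Choose $\eta>0$ such that $|\delta|\le\varepsilon/2$ on $[0,\eta]$, and a finite set $T\subset\Theta$ such that every point of $\Theta$ is within distance $\eta$ of $T$. By (9), H4 and dominated convergence, there is a positive $\beta\in[\alpha^*-\eta,\alpha^*)$ such that
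$$E\big[(e^K+|u_t|v_{\theta^*})\mathbf 1_{D\setminus D_\beta}\big]\le\varepsilon\qquad\text{for all }t\in T.$$

Let $\alpha\in[\beta,\alpha^*]$, and let $\theta\in\Theta$ and $t\in T$ satisfy $|\theta-t|\le\eta$. Then, everywhere on $\mathcal M$,
$$\begin{aligned}|u_{\alpha,\theta}-u_t|&\le U_t:=\varepsilon g+|u_t|\mathbf 1_{D\setminus D_\beta},\\ |v_{\alpha,\theta}-v_t|&\le V:=e^K\big(\varepsilon g+\mathbf 1_{D\setminus D_\beta}\big).\end{aligned}\tag{12}$$
Indeed, on $D_\alpha$ this follows from H6′ and H3, because $s\mapsto e^{-s}$ is $e^K$-Lipschitz on $[-K,\infty)$. On $D\setminus D_\alpha\subset D\setminus D_\beta$, we have $u_{\alpha,\theta}=v_{\alpha,\theta}=0$ and $v_t\le e^K$. Outside $D$, all the functions vanish.

Put $m_t=E[V+U_tv_{\theta^*}]$. Since $v_{\theta^*}\le e^K$, the choice of $\beta$ gives $m_t\le C\varepsilon$, where $C=2e^KE[g]+1$.

Taking $\alpha=\alpha^*$ in (12) shows that $|L(\theta)-L(t)|\le m_t$. Therefore, by (10) and (12),
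$$|PLL_n(\alpha,\theta)-L(\theta)|\le\big(A_nV+B_nU_t\big)+|PLL_n(\alpha^*,t)-L(t)|+m_t.$$
The right-hand side depends on $(\alpha,\theta)$ only through $t$, which ranges over a finite set. By Corollary 1, it tends almost surely to $2m_t$. Thus
$$\limsup_{n\to\infty}\ \sup_{\beta\le\alpha\le\alpha^*}\ \sup_{\theta\in\Theta}|PLL_n(\alpha,\theta)-L(\theta)|\le2C\varepsilon\qquad\text{a.s.}$$
Any sequence as in the lemma eventually lies in $[\beta,\alpha^*]$. Taking $\varepsilon=1/k$ for $k=1,2,\dots$ completes the proof. $\square$

**Remark 2.** When $\alpha^*$ is known, take $\alpha_n=\beta=\alpha^*$. The same proof then needs neither S2–S4 nor H6′ for $\alpha<\alpha^*$. This gives Theorem 1 of [4], with the same boundary condition.

## 5. Examples

The four examples below are variants of one model, with $\alpha^*=1$ and $\theta^*=0$. Let $H^{\alpha,\theta}_\Lambda(\gamma)=+\infty$ if some point of $\gamma_\Lambda$ is at distance at most $1-\alpha$ from another point of $\gamma$. Otherwise, let $H^{\alpha,\theta}_\Lambda(\gamma)=s\,\gamma(\Lambda)$, where $s=s(\alpha,\theta)$ is bounded and $s(1,0)=0$.

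The true law is the unit rate Poisson process, and S1–S4 and H2–H4 hold. The contrast at $\alpha_n$ has the form $a_ne^{-s}+b_ns$. By Corollary 1 and (9), both $a_n$ and $b_n$ tend to $1$ when $\alpha_n\to1$. The optimal value of $s$ is therefore $s_n=\log(a_n/b_n)$, which tends to $0$.

**Example 1 (identifiability on the boundary).** Let $\Theta=(-1,1)\cup(2,3)$, with $s=|\theta|$ on the first interval and $s=2-\theta$ on the second. Then H5 and H6′ hold.

For $\alpha_n\in[\hat\alpha_n,1]$, we have $a_n\le1$, and almost surely at most two points are omitted from the sum in (6). Hence $s_n<0$ whenever $\gamma(\Lambda_n)>|\Lambda_n|+2$. By the central limit theorem and Fatou's lemma, this happens infinitely often with probability at least $1/2$. For large $n$ of this kind, the unique minimizer is $2-s_n$, so $\hat\theta_n$ does not converge to $0$.

**Example 2 (overestimating $\alpha^*$).** Let $\Theta=(-2,2)$ and $s=\theta+\mathbf 1_{\{\alpha>1\}}$. Again H5 and H6′ hold. If $\epsilon_n\to0$ slowly enough, then almost surely $\hat\alpha_n+\epsilon_n>1$ for large $n$. Inserting this value gives $\hat\theta_n=s_n-1\to-1$.

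**Example 3 (identifiability for a mixture only).** Let $\Theta=(-1,1)$. Put $s=\theta$ if $\gamma$ has upper density less than $2$, and $s=-\log3$ otherwise. This is compatible with (2), since the upper density is unaffected by local changes. The Poisson laws of rates $1$ and $3$ both belong to $\mathcal G^*$, and H5 holds for their average. Under the second law, however, the contrast does not depend on $\theta$.

**Example 4 (local stability on $\mathcal M_\infty^\alpha$ only).** Let $\Theta=(-1,1)$ and $s=\theta$. Put $\psi(r)=|r-1|^{-1/2}$ for $r\in(0,2)\setminus\{1\}$, and $\psi(r)=0$ otherwise. For $\alpha<1$, add the pair potential $-(1-\alpha)\psi$ whenever $\gamma$ contains infinitely many pairs at distance at most $1-\alpha$.

This term vanishes on $\mathcal M_\infty^\alpha$, so H3 holds in the form printed in [4]. Moreover, H6′ holds with $g=1+\sum_{y\in\gamma}\psi(|y|)$ and $\delta(r)=r$. But $e^{c\psi}$ is not integrable near $1$ for any $c>0$. If $\alpha_n<1$, the integral in (6) is therefore infinite for large $n$ and all $\theta$, and every $\theta$ is a minimizer.

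## References

[1] Billiot, J.-M., Coeurjolly, J.-F. and Drouilhet, R. (2008). Maximum pseudolikelihood estimator for exponential family models of marked Gibbs point processes. *Electron. J. Stat.* **2** 234–264.

[2] Coeurjolly, J.-F., Dereudre, D., Drouilhet, R. and Lavancier, F. (2012). Takacs–Fiksel method for stationary marked Gibbs point processes. *Scand. J. Stat.* **39** 416–443.

[3] Dereudre, D. (2017). Introduction to the theory of Gibbs point processes. arXiv:1701.08105.

[4] Dereudre, D. and Lavancier, F. (2009). Campbell equilibrium equation and pseudo-likelihood estimation for non-hereditary Gibbs point processes. *Bernoulli* **15** 1368–1396. arXiv:0709.1801.

[5] Dereudre, D. and Lavancier, F. (2017). Consistency of likelihood estimation for Gibbs point processes. *Ann. Statist.* **45** 744–770.

[6] Georgii, H.-O. (2011). *Gibbs Measures and Phase Transitions*, 2nd ed. Berlin: de Gruyter.

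[7] Guyon, X. (1995). *Random Fields on a Network*. New York: Springer.

[8] Jensen, J. L. and Møller, J. (1991). Pseudolikelihood for exponential family models of spatial point processes. *Ann. Appl. Probab.* **1** 445–461.

[9] Kallenberg, O. (2002). *Foundations of Modern Probability*, 2nd ed. New York: Springer.

[10] Last, G. and Penrose, M. (2017). *Lectures on the Poisson Process*. Cambridge Univ. Press.

[11] Mase, S. (1995). Consistency of the maximum pseudo-likelihood estimator of continuous state space Gibbsian processes. *Ann. Appl. Probab.* **5** 603–612.

[12] Nguyen, X. X. and Zessin, H. (1979). Ergodic theorems for spatial processes. *Z. Wahrsch. Verw. Gebiete* **48** 133–158.

[13] Nguyen, X. X. and Zessin, H. (1979). Integral and differential characterizations of the Gibbs process. *Math. Nachr.* **88** 105–115.

[14] Preston, C. (1976). *Random Fields*. Lecture Notes in Math. **534**. Berlin: Springer.

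[15] van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge Univ. Press.

[16] Wald, A. (1949). Note on the consistency of the maximum likelihood estimate. *Ann. Math. Statist.* **20** 595–601.
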